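\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\CA}{{\cal A}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CM}{{\cal M}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Analytic Lifshitz black holes in type IIB supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Balasubramanian and McGreevy found an analytic $z=2$ Lifshitz black hole by
inventing a matter sector to support it. The regular Lifshitz black holes
since obtained from string theory are numerical. We give a family in closed
form in type IIB supergravity, with arbitrary temperature and R-charge.
The horizon is a hyperbolic surface, and the internal space contains a circle
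with $SL(2,\mathbb Z)$ monodromy. The whole family is locally
thermodynamically stable. One member has exactly the radial profile of the
original solution, and there the solvable wave equation governs the
Ramond--Ramond axion. For this member we also solve the mode problem of the
coupled five-dimensional gravitational system and show that no mode grows.
The same proof applies to the original planar metric, in a model with two
extra free scalars.
\end{abstract}

\section{Introduction}

Many quantum critical points are invariant under a scaling
$t\to b^z t$, $\vec x\to b\,\vec x$ that treats time and space differently.
Kachru, Liu and Mulligan \cite{KLM} proposed to describe strongly coupled
examples by the metric
\be\label{lif}
ds^2=-r^{2z}dv^2+{dr^2\over r^2}+r^2 d\vec x^{\,2},
\ee
where $v$ is time and the boundary is at $r=\infty$. Finite temperature calls
for a black hole with these asymptotics. We use the term ``Lifshitz'' in the
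strict sense, in which the bulk scalars tend to constants at the boundary.

For $z=2$ and two space dimensions, Balasubramanian and McGreevy \cite{BM}
found the black hole
\be\label{BMmetric}
ds^2=-r^4 f\,dv^2+{dr^2\over r^2 f}+r^2d\vec x^{\,2},\qquad
A=r^2f\,dv,\qquad f=1-{1\over r^2},
\ee
written here with unit horizon radius. The field $A$ is a massive vector.
They solved the scalar wave equation on this background and noticed that the
correlators resemble those of a two-dimensional CFT. The price was an
artificial matter sector, such as a scalar with no kinetic term. They left
open the embedding in a UV-complete theory, the dynamical stability of the
solution, and the reason for the two-dimensional structure.

In this paper we construct analytic $z=2$ Lifshitz black holes in type IIB
supergravity. Section 2 presents the solutions, eqs.\ (\ref{sol4}) and
(\ref{Fh}), and shows that they are regular on and outside the horizon. They
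have two free parameters. When both vanish the fields are those of
(\ref{BMmetric}), with the plane replaced by a hyperbolic surface. Section 3
treats the thermodynamics. In section 4 we compute the correlators of a tower
of supergravity scalars and relate them to the BTZ black hole. Section 5
establishes mode stability of the special member, with the details in
appendix A.

A good deal of related work has appeared since \cite{BM}. Exact solutions
exist in many phenomenological models; see for example
\cite{Taylor,Mann,ABGGH,BG}. The closest are those of Mann \cite{Mann}, who
found the hyperbolic version of (\ref{BMmetric}) in the model of \cite{KLM},
and of Andrade \cite{Andrade}, who obtained (\ref{BMmetric}) by adding two
linear axions to that model. Each is an isolated solution, with no free mass
parameter. Lifshitz vacua were embedded in string theory in
\cite{BN,DG,GPTZ,CF}. Black holes in such embeddings were found numerically by
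Amado and Faedo \cite{AF} in type IIB, and by Barclay et al.\ \cite{Barclay}
in massive type IIA. Chemissany and Hartong \cite{CH} found analytic type IIB
solutions, but these have a curvature singularity on or outside the horizon,
and they asked for examples with the singularity strictly inside. To our
knowledge the solutions below are the first regular asymptotically Lifshitz
black holes known in closed form in string theory. They do not have flat
horizons. We obtain flat horizons only after adding two free scalars by hand.

\section{Black hole solution}

\subsection{Vacuum solution}

Type IIB supergravity on a Sasaki--Einstein five-manifold $X_5$, for example
$S^5$, has a consistent truncation to minimal gauged supergravity together
with the dilaton $\phi$ and the axion $C$ \cite{BL,CDF,GV}:
\be\label{S5}
S={1\over16\pi G_5}\int d^5x\sqrt{-g}\left(R+12-\tfrac12(\del\phi)^2
-\tfrac12e^{2\phi}(\del C)^2-\tfrac14\CF^2\right)+S_{CS}.
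\ee
Here $\CF=d\CA$, $S_{CS}\propto\int\CA\wedge\CF\wedge\CF$, and the AdS radius
$L$ is set to one. Every solution lifts to ten dimensions, with Einstein-frame
metric
\be\label{uplift}
ds_{10}^2=ds_5^2+ds^2_{KE}+\big(\eta_{SE}+\CA/\sqrt3\big)^2,
\ee
vanishing three-forms, and the five-form given in \cite{BL}. In
(\ref{uplift}), $ds^2_{KE}+\eta_{SE}^2$ is the metric on $X_5$. When $\CA=0$
the uplift is of Freund--Rubin type, and $X_5$ may be any Einstein manifold
with Ricci tensor $4g$. Our backgrounds have $C=0$ and $\CF\wedge\CF=0$, so
the equations to be solved are
\be\label{eom}
R_{MN}+4g_{MN}=\tfrac12\del_M\phi\,\del_N\phi+\tfrac12\CF_{MP}\CF_N{}^P
-\tfrac1{12}g_{MN}\CF^2,\qquad \Box\phi=0,\qquad d\star\CF=0 .
\ee

The Lifshitz vacuum is the following case of the null solutions of
\cite{BN,DG}:
\be\label{vac}
ds_5^2=(d\theta-r^2dv)^2-r^4dv^2+{dr^2\over r^2}+r^2d\vec x^{\,2},\qquad
\phi=\phi_0+2\theta .
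\ee
We make $\theta$ periodic by the S-fold construction of \cite{IST}. Under
$\theta\to\theta+\ell$ the field $C+ie^{-\phi}$ is acted on by
${\rm diag}(e^{-\ell},e^{\ell})\in SL(2,\mathbb R)$. Choose
\be\label{period}
2\cosh\ell=k,\qquad k=3,4,5,\dots
\ee
This matrix is then conjugate to
$\left(\begin{smallmatrix}k&1\\-1&0\end{smallmatrix}\right)\in SL(2,\mathbb Z)$.
After a constant $SL(2,\mathbb R)$ rotation, which leaves the metric and
five-form unchanged, the fields are periodic up to an S-duality of string
theory.

To reduce to four dimensions, write
\be\label{KK}
ds_5^2=e^{-\sigma}ds_4^2+e^{2\sigma}(d\theta-A)^2,\qquad
\phi=\phi_0+2\theta+\varphi,
\ee
with $G_4=G_5/\ell$. For $C=\CA=0$ the Lagrangian is
\be\label{S4}
{\cal L}_4=R-\tfrac32(\del\sigma)^2-\tfrac14e^{3\sigma}(dA)^2
-\tfrac12(\del\varphi+2A)^2+12e^{-\sigma}-2e^{-3\sigma}.
\ee
The field $\varphi$ is eaten by $A$. At $\sigma=0$ this is the massive vector
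form \cite{Taylor,BM} of the model of \cite{KLM}, with $m_A^2=4$ and
$\Lambda=-5$. The only new field is the radion $\sigma$, which has an ordinary
kinetic term. The solution (\ref{vac}) reduces to (\ref{lif}) with $z=2$,
$A=r^2dv$ and $\sigma=0$.

The black holes of \cite{CH,AF} use a linear axion in place of a linear
dilaton. The two choices give the same vacuum metric because $d\theta$ is null
there. In a black hole it is not null, and a linear axion then sources the
dilaton through $\Box\phi=e^{2\phi}(\del C)^2$. A linear dilaton sources no
other scalar. This is what makes an exact solution possible.

\subsection{Black hole solution}

Let $\Sigma$ be a closed surface of genus at least two, with a metric
$d\Sigma^2$ of Gaussian curvature $-2$. On $\mathbb R\times\Sigma$ take
\be\label{base}
\gamma=du^2+d\Sigma^2,\qquad \phi=\phi_0+2u .
\ee
Along $u$ the dilaton gradient plays the role that curvature plays along
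$\Sigma$:
\be\label{harmE}
R_{ij}(\gamma)-\tfrac12\del_i\phi\,\del_j\phi=-2\gamma_{ij}.
\ee
Now consider
\be\label{static}
ds_5^2=-F\,dt^2+{dr^2\over F}+r^2\gamma,\qquad
\CF={2\sqrt3\,q\over r^3}\,dr\wedge dt .
\ee
This is an ansatz of the type used in \cite{BCC,AW}, where free fields depend
only on the horizon coordinates. The scalar and Maxwell equations hold for any
$F(r)$. The nonzero Ricci components are
\be
R^t{}_t=R^r{}_r=-\tfrac12F''-{3F'\over2r},\qquad
R_{ij}=R_{ij}(\gamma)-(rF'+2F)\gamma_{ij}.
\ee
Using (\ref{harmE}), the Einstein equations become
\be
\tfrac12F''+{3F'\over2r}=4+{4q^2\over r^6},\qquad
rF'+2F=4r^2-2-{2q^2\over r^4}.
\ee
Both are solved by
\be\label{Fh}
F=r^2-h,\qquad h=1+{m\over r^2}-{q^2\over r^4}.
\ee

So far this is an asymptotically locally AdS black string. The key observation
is that the Killing vector $\del_t+\del_u$ has squared norm $r^2-F=h$, which
tends to a positive constant. Its orbits can therefore serve as the circle of
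(\ref{vac}). We identify
\be\label{ident}
(t,u)\sim(t+\ell,\,u+\ell)
\ee
with the monodromy (\ref{period}), and set $v=t-u$ and $\theta=u$. Completing
the square gives
\be
-F\,dt^2+r^2du^2=h\Big(d\theta-{F\over h}\,dv\Big)^2-{r^2F\over h}\,dv^2 .
\ee
Comparing with (\ref{KK}), we obtain the four-dimensional solution
\be\label{sol4}
\boxed{\;
ds_4^2=\sqrt h\left(-{r^2F\over h}\,dv^2+{dr^2\over F}+r^2d\Sigma^2\right),
\quad A={F\over h}\,dv,\quad e^{2\sigma}=h,\quad\varphi=0 .\;}
\ee
If $r_h$ is the horizon radius, the R-symmetry gauge field can be taken to be
\be\label{gauge}
\CA=\sqrt3\,q\left({dv\over r_h^2}-{dv+d\theta\over r^2}\right).
\ee
It is regular on the horizon, since $\CA(\del_t)$ vanishes there, and it has no
holonomy around the circle at infinity.

At large $r$ the fields $ds_4^2$, $A$ and $e^\sigma$ approach their $z=2$
Lifshitz values, with $d\Sigma^2$ in place of $d\vec x^{\,2}$. The relative
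corrections are $O(r^{-2})$ and contain no logarithms. The components of $\CF$
in the Lifshitz frame are also $O(r^{-2})$. At $m=q=0$ we have $h=1$, the
radion is constant, and
\be\label{special}
ds_4^2=-r^4f\,dv^2+{dr^2\over r^2f}+r^2d\Sigma^2,\qquad A=r^2f\,dv,\qquad
f=1-{1\over r^2}.
\ee
This is (\ref{BMmetric}) with a hyperbolic horizon, which is Mann's solution
\cite{Mann}. It now solves the equations of type IIB supergravity.

\subsection{Regularity}

Write $r^2F=\CM(r)-m$ with $\CM(r)=r^4-r^2+q^2/r^2$. Then
$\CM'(r)=4\pi r^2\,T(r)$, where
\be\label{temp}
T(r)={1\over2\pi}\left(2r-{1\over r}-{q^2\over r^5}\right).
\ee
The function $T(r)$ increases strictly from $-\infty$ to $+\infty$. Given any
$q$ and any $T\geq0$, there is thus a unique $r_h$ with $T(r_h)=T$, and it
satisfies $r_h^2\geq\frac12$. Set $m=\CM(r_h)$. Since $\CM'>0$ for $r>r_h$,
the function $F$ vanishes at $r_h$ and is positive outside. Also
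$F'(r_h)=4\pi T$.

The remaining danger is a zero of $h$. There the circle would become null and
the four-dimensional metric singular, as happens in \cite{CH}. But $h$ is a
concave function of $1/r^2$, equal to $1$ at infinity and to $r_h^2$ at the
horizon. Hence
\be\label{hbound}
h\geq\min(1,r_h^2)\geq\tfrac12\qquad\hbox{for all }r\geq r_h .
\ee
The metric (\ref{static}) extends smoothly through $r_h$ in ingoing
coordinates. The identification (\ref{ident}) acts freely on this extension,
because it shifts $u$. By (\ref{hbound}) its orbits are spacelike on the
exterior and on a neighborhood of the horizon. The solution is therefore
smooth there in four, five and ten dimensions, and all singularities lie
strictly inside the horizon. In five dimensions
\be
g^{vv}=-{1\over F}+{1\over r^2}=-{h\over r^2F}<0\qquad(r>r_h),
\ee
so $v$ is a time function and the exterior has no closed causal curves.

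The circle has proper length at least $\ell L/\sqrt2$. For fixed $m$ and $q$
the curvature invariants in the exterior are bounded in units of $L$. Both
scales become large when the five-form flux is large. As in other S-folds
\cite{IST}, the axio-dilaton runs around a fixed closed geodesic of the modular
surface.

\subsection{Flat horizons}

The surface $\Sigma$ entered only through (\ref{harmE}). Suppose we add to
(\ref{S5}) two free scalars, with Lagrangian $-\frac12\sum_a(\del\chi_a)^2$.
Take $\Sigma$ to be a flat plane or torus, and set $\chi_a=2x^a$. Then
(\ref{harmE}) holds again, with the gradient term summed over all three
scalars. So (\ref{sol4}) is a solution for all $m$ and $q$. At $m=q=0$ it is
precisely (\ref{BMmetric}), supported as in \cite{Andrade}. We call this the
flat model. We do not claim a string embedding for it, but the calculations of
sections 3--5 apply to it as well.

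\section{Black hole thermodynamics}

The horizon is generated by $\del_v=\del_t$, with surface gravity
$F'(r_h)/2$. The temperature is therefore $T=T(r_h)$. If $V$ is the area of
$\Sigma$, the entropy, charge and chemical potential are
\be\label{SQ}
S={V r_h^3\over4G_4},\qquad Q={\sqrt3\,qV\over8\pi G_4},\qquad
\Phi={\sqrt3\,q\over r_h^2}.
\ee

The energy can be computed in five dimensions, where the holographic stress
tensor is standard \cite{dHSS}. All the solutions have the same boundary metric
and dilaton, so the counterterms cancel in differences. In Fefferman--Graham
coordinates, $m$ first appears at fourth order, with coefficient
$\frac m4(3dt^2+\gamma)$. Relative to $m=0$ the stress tensor is then
$m(3dt^2+\gamma)/16\pi G_5$. Integrating its energy current over a slice of
constant $v$, which contributes a factor $\ell V$, gives
\be\label{energy}
E={3mV\over16\pi G_4}.
\ee
From $m=\CM(r_h)$ we have $dm=4\pi r_h^2T\,dr_h+2q\,dq/r_h^2$. With (\ref{SQ})
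this is the first law, $dE=T\,dS+\Phi\,dQ$.

In terms of $s=r_h^3$,
\be
m=s^{4/3}-s^{2/3}+q^2s^{-2/3}.
\ee
The first two terms have positive second derivative in $s$. The Hessian of the
third has a positive $qq$ entry and determinant $\frac49q^2s^{-10/3}\geq0$.
So the Hessian of $E(S,Q)$ is positive definite, and every member of the family
is locally thermodynamically stable. The family extends down to a regular
extremal horizon. Both features differ from the numerical spherical solutions
of \cite{AF}, which include an unstable branch and never reach extremality.

A Lifshitz rescaling sets the curvature of $\Sigma$ to $-2/r_H^2$ for any
length $r_H$. The solution (\ref{special}) then has $T=1/(2\pi r_H^2)$ and
entropy density $1/(4G_4r_H^2)$, the values found in \cite{BM}.

One feature of the boundary data should be noted. The five-dimensional boundary
metric is $-2\,dv\,d\theta-dv^2+d\Sigma^2$. The $dv^2$ term is a constant
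Newton potential in the sense of \cite{CHOR}. It has Lifshitz dimension two,
like the curvature of $\Sigma$, and in our family the two are proportional.
With these sources held fixed, the neutral black holes have $S\propto T^3$ at
high temperature. This is the behavior familiar from light-cone
compactifications at fixed chemical potential \cite{HRR}. The law $S\propto T$
holds when the sources are scaled together with $T$.

\section{Scalar response}

In this section and the next we set $m=q=0$. Define coordinates $(Z,\tau)$ by
\be
r={\tau\over Z},\qquad t=-\tfrac12\log(\tau^2-Z^2).
\ee
The metric (\ref{static}) becomes
\be\label{cone}
ds_5^2={dZ^2+\hat g\over Z^2},\qquad \hat g=-d\tau^2+\tau^2\gamma .
\ee
By (\ref{harmE}), $\hat g$ solves the four-dimensional Einstein--scalar
equations, so (\ref{cone}) has the form considered in \cite{DMNT}. The exterior
is $0<Z<\tau$, and the future horizon $Z=\tau$ is a regular locus of these
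coordinates. Time translation acts as a dilatation,
$\del_t=-\tau\del_\tau-Z\del_Z$.

We study modes proportional to
\be\label{mode}
e^{-i\omega v+in\theta}=e^{-i\omega t+ipu},\qquad p=\omega+n,\qquad
n\in{2\pi\over\ell}\mathbb Z .
\ee
Such a scalar mode is homogeneous of degree $i\omega$ in $(Z,\tau)$. The modes
with $n=0$ are those of the four-dimensional theory.

\subsection{Exact solution of the radial equation}

Every fluctuation that we meet will reduce to
\be\label{master}
\Big(\CD-{\nu^2-4\over Z^2}\Big)w
={1\over\tau^2}\Big[(\tau\del_\tau)^2+\kappa^2\Big]w,\qquad
\CD\equiv\del_Z^2-{3\over Z}\del_Z,\qquad\kappa^2=p^2+\beta ,
\ee
where $\nu>0$ and $\beta$ is real. The function $w$ is homogeneous, and we
write it as
\be\label{wform}
w=Z^{2+\nu}\,\tau^{i\omega-a_0}\,G(x),\qquad x=Z^2/\tau^2,
\ee
with a constant $a_0$ fixed by the degree. Inserting $G=\sum_jc_jx^j$ gives
\be\label{rec}
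4(j+1)(j+1+\nu)\,c_{j+1}=\big[(a_0+2j-i\omega)^2+\kappa^2\big]c_j .
\ee
Thus $G$ obeys the hypergeometric equation. The solution bounded at $x=0$,
which is the normalizable one, is
\be
G={}_2F_1(\alpha_+,\alpha_-;1+\nu;x),\qquad
\alpha_\pm=\tfrac12(a_0-i\omega\pm i\kappa).
\ee

Suppose this solution is also smooth at the horizon $x=1$. A solution that is
smooth at a regular singular point is analytic there, so $G$ is entire.
Infinity is a regular singular point too, so $G$ is a polynomial and
(\ref{rec}) must terminate. This means
\be
(a-i\omega)^2+(\omega+n)^2+\beta=0,\qquad a=a_0+2j,\quad j=0,1,2,\dots
\ee
The $\omega^2$ terms cancel, leaving
\be\label{qnm}
\omega=-\,{n+ia\over2}\;{a^2+n^2+\beta\over a^2+n^2}.
\ee

\subsection{Correlators of scalar operators}

The axion decouples at linear order, because $C$ and the three-forms vanish in
the background. Its equation is $\nabla^M(e^{2\phi}\del_M\delta C)=0$. Put
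$\eta=e^{\phi}\delta C$, which is periodic on the circle. Expand $\eta$ in
eigenfunctions of the Laplacians on $X_5$ and $\Sigma$, with eigenvalues
$M^2\geq0$ and $\lambda\geq0$. Since $\Box\phi=0$ and $(\del\phi)^2=4/r^2$,
\be\label{axion}
\Big(\Box_5-M^2-{4\over r^2}\Big)\eta=0 .
\ee
The radial equation is
\be
{1\over r^3}\big(r^3F\eta'\big)'
+\Big({\omega^2\over F}-{p^2+\lambda+4\over r^2}-M^2\Big)\eta=0 .
\ee
For $n=0$ this is the Klein--Gordon equation on (\ref{BMmetric}), with
$\vec k^{\,2}$ replaced by $\lambda+4$. The probe scalar of \cite{BM} is thus
realized by a Kaluza--Klein tower of supergravity fields.

We have $\Box_5=Z^2(\CD+\hat\Box)$, where on scalars
\be\label{box}
-\hat\Box=\tau^{-2}\big[(\tau\del_\tau+1)^2-1+\lambda+p^2\big].
\ee
So $w=\tau\eta$ obeys (\ref{master}) and (\ref{wform}), with
\be\label{axiondata}
\nu=\sqrt{4+M^2},\qquad a_0=1+\nu,\qquad\beta=\lambda+3 .
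\ee
The solution regular at the horizon is
$G={}_2F_1(\alpha_+,\alpha_-;1-i\omega;1-x)$. The ratio of its normalizable and
non-normalizable coefficients at $x=0$ gives the retarded function \cite{SS} of
the dual operator, which has dimension $2+\nu$:
\be\label{GR}
G_R\propto{\Gamma(-\nu)\over\Gamma(\nu)}\,
{\Gamma(\alpha_+)\Gamma(\alpha_-)\over\Gamma(\alpha_+-\nu)\Gamma(\alpha_--\nu)} .
\ee
For integer $\nu$ one takes the finite part. In particular, for $M=n=0$ and up
to contact terms,
\be\label{G4}
G_R\propto\big[(\lambda+4)^2+4\omega^2\big]\big[\Psi(\alpha_+)+\Psi(\alpha_-)\big],
\qquad\alpha_\pm=\tfrac12\Big(3-i\omega\pm i\sqrt{\lambda+3+\omega^2}\Big),
\ee
where $\Psi$ is the digamma function. At $\omega=0$ this has poles at
$\lambda=-3-(3+2j)^2$. It is not a polynomial in $\lambda$, so the static
correlator is not supported at coincident points. The absence of ultralocality
found in \cite{BM} thus carries over to the string embedding.

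We can also explain the two-dimensional form of (\ref{GR}). The $(Z,\tau,u)$
part of (\ref{cone}) is the planar BTZ metric. Equation (\ref{master}) says
that $w/Z$ solves the BTZ wave equation with weight $1+\nu$ and spatial
momentum $\kappa$. So (\ref{GR}) is a thermal correlator of a two-dimensional
CFT, evaluated at $\kappa^2=(\omega+n)^2+\lambda+3$. The frequency enters the
momentum because the identification (\ref{ident}) shifts $t$ as well as $u$.

\section{Stability}

Test fields on (\ref{BMmetric}) are known to be stable \cite{GSV,Giacomini}.
Here we perturb the metric together with the matter that supports it.
Gravitational modes of other Lifshitz black branes were studied in \cite{AR}.
Exact spectra are known for the zero-mass AdS black holes with hyperbolic
horizons \cite{BMo} or linear axions \cite{DaG}. Those results concern real
momenta. In our problem the momentum $p=\omega+n$ is complex, so we give a
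direct argument.

Consider a linearized solution of (\ref{S5}), or of the flat model on a torus,
with the dependence (\ref{mode}). We require it to be smooth up to the future
horizon and normalizable. By normalizable we mean that $Z^2\delta g_{MN}$, the
scalar fluctuations and $\delta\CA_M$ are smooth up to $Z=0$, with the first two
of order $Z^4$ and the last of order $Z^2$. The result is the following.

\medskip\noindent
{\it If such a mode is not pure gauge, its frequency is given by (\ref{qnm})
with an integer $a\geq1$ and with $\beta\geq-1$. Consequently
${\rm Im}\,\omega<0$, unless $\omega=n=0$.}

\medskip\noindent
The second sentence follows from the first, because $a^2+n^2+\beta\geq0$, with
equality only for $a=1$, $n=0$ and $\beta=-1$. The exception is needed for the
static modes that change $m$ and $q$.

The first sentence is proved in appendix A. We show there that any nonzero mode
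has a nonzero component $w$ that satisfies (\ref{master}) and (\ref{wform}),
with one of the following sets of data:
\be\label{table}
\begin{array}{l|c|c|c}
\hbox{component}&\nu&a_0&\beta\\ \hline
\hbox{metric, two legs along }\del_\tau&2&1&\lambda-1\\
\hbox{metric, one leg along }\del_\tau&2&2&\lambda_H\\
\hbox{metric, no leg along }\del_\tau&2&3&\lambda_L+3\\
\hbox{scalars}&2&3&\lambda+3\\
\hbox{gauge field, along }\del_\tau&1&1&\lambda-1\\
\hbox{gauge field, spatial}&1&2&\lambda_H
\end{array}
\ee
Here $\lambda\geq0$, $\lambda_H\geq0$ and $\lambda_L\geq-4$ are eigenvalues of
the scalar, Hodge and Lichnerowicz Laplacians on $\Sigma$. Section 4.1 then
gives (\ref{qnm}).

The first row contains the hydrodynamic mode. For $n=j=0$ it has
\be\label{diff}
\omega=-\tfrac i2\,\lambda ,
\ee
which is energy diffusion with no corrections at higher order in the gradients.
The appendix gives this mode explicitly.

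\section{Outlook}

Our construction has three limitations. First, the type IIB solutions have
hyperbolic horizons and $z=2$. A closed-form planar Lifshitz black brane in
string theory is still lacking. The flat model shows what would suffice: a
consistent truncation to an AdS$_5$ theory with three free scalars.

Second, we have proved mode stability only at $m=q=0$, and only for the fields
of (\ref{S5}) and the axion tower. The other Kaluza--Klein modes on $X_5$ have
not been analyzed.

Third, these backgrounds are at best metastable in the full string theory. A
D3-brane at radius $r$, wrapping $\Sigma$ and the circle, has energy
proportional to $r^3\sqrt F-r^4$. This behaves as $-r^2/2$ at large $r$, so
branes can tunnel out. The same happens for AdS black holes with compact
hyperbolic horizons \cite{SW}.

The method itself is more general. It turns a static AdS black hole into a
Lifshitz one whenever a deformation makes $g_{tt}+g_{uu}$ tend to a positive
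constant. It would be interesting to find other deformations with this property
for which the field equations can be integrated.

\appendix
\section{The linearized equations}

Let $\phi^I$ denote the scalars with a background gradient. In type IIB this is
the dilaton alone, and in the flat model it is $(\phi,\chi_1,\chi_2)$. Repeated
indices $I$ are summed. In this appendix $\nabla$, $\Box$, curvatures and index
contractions refer to $\hat g$, and a prime denotes $\del_Z$. The background
obeys
\be\label{bg}
R_{\mu\nu}=\tfrac12\del_\mu\phi^I\del_\nu\phi^I,\qquad
\nabla_i\nabla_j\phi^I=0,\qquad
\del\phi^I\cdot\del\phi^J={4\delta^{IJ}\over\tau^2},
\ee
where $i,j$ run over $\mathbb R\times\Sigma$. The axion and the gauge field
decouple at linear order. The axion was treated in (\ref{axiondata}).

\paragraph{Gauge fixing and constraints.}
Put $H_{MN}=Z^2\delta g_{MN}$ and $\psi^I=\delta\phi^I$. We remove $H_{ZZ}$ and
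$H_{Z\mu}$ by the diffeomorphism
\be
\zeta^Z=-{Z\over2}\int_0^Z H_{ZZ}\,{dZ'\over Z'},\qquad
\zeta^\mu=-\int_0^Z\hat g^{\mu\nu}\big(H_{Z\nu}+\del_\nu\zeta^Z\big)dZ' .
\ee
The lines of integration run from the boundary to the horizon, and
$\zeta=O(Z^5)$. This transformation therefore preserves smoothness,
normalizability and the dependence (\ref{mode}).

The $ZZ$ and $Z\mu$ Einstein equations are now
\be
(\tr H)''-{1\over Z}(\tr H)'=0,\qquad
\big(\nabla^\nu H_{\mu\nu}-\del_\mu\tr H-\psi^I\del_\mu\phi^I\big)'=0 .
\ee
Since $H$ and $\psi^I$ are $O(Z^4)$, they imply
\be\label{TT}
\tr H=0,\qquad\nabla^\nu H_{\mu\nu}=\psi^I\del_\mu\phi^I .
\ee
The remaining Einstein equations read
$\frac12\CD H_{\mu\nu}=\delta R_{\mu\nu}-\del_{(\mu}\phi^I\del_{\nu)}\psi^I$.
Here $\delta R_{\mu\nu}=\frac12\Delta_LH_{\mu\nu}+\nabla_{(\mu}\nabla^\rho H_{\nu)\rho}$
for traceless $H$, with
\be
\Delta_LH_{\mu\nu}=-\Box H_{\mu\nu}-2R_{\mu\rho\nu\sigma}H^{\rho\sigma}
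+2R^\rho{}_{(\mu}H_{\nu)\rho}.
\ee
Using (\ref{TT}), these equations and the scalar equations become
\begin{align}
\CD H_{\mu\nu}&=\Delta_LH_{\mu\nu}+2\psi^I\nabla_\mu\nabla_\nu\phi^I,\label{Heq}\\
\CD\psi^I&=-\Box\psi^I+H^{\mu\nu}\nabla_\mu\nabla_\nu\phi^I
+{4\over\tau^2}\psi^I .\label{psieq}
\end{align}

\paragraph{A triangular system.}
The vector $X=\tau\del_\tau$ satisfies $\nabla_\mu X^\nu=\delta^\nu_\mu$ and
$X\cdot\del\phi^I=0$. It follows that $R_{\mu\nu\rho\sigma}X^\sigma=0$ and
$X^\nu\nabla_\mu\nabla_\nu\phi^I=-\del_\mu\phi^I$. Define
\be
W_\mu=H_{\mu\nu}X^\nu,\qquad U=W_\mu X^\mu .
\ee
By (\ref{TT}), $\nabla\cdot W=0$ and
$\Box W_\mu=X^\nu\Box H_{\mu\nu}+2\psi^I\del_\mu\phi^I$. When we contract
(\ref{Heq}) with $X^\nu$, the terms containing $\psi^I$ cancel. Contracting once
more and using $\nabla\cdot W=0$, we obtain
\be\label{WU}
\CD W=\Delta_HW,\qquad\CD U=-\Box U,
\ee
where $\Delta_H=-\Box+{\rm Ric}$ is the Hodge operator. Under dilatations of
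$(Z,\tau)$, the quantities $U$, $W_i$ and $H_{ij}$ have degree $i\omega+2$,
and $\psi^I$ has degree $i\omega$. There are three cases.

\medskip\noindent
(i) $U\neq0$. Project onto an eigenfunction of the Laplacian on $\Sigma$ for
which the projection is nonzero. By (\ref{box}), $w=\tau U$ obeys
(\ref{master}) with $\nu=2$ and $\beta=\lambda-1$. Its degree is $i\omega+3$,
so $a_0=1$.

\medskip\noindent
(ii) $U=0$ and $W\neq0$. Then $W$ is purely spatial and is divergence-free with
respect to $\gamma$. Hence
\be
(\Delta_HW)_i=-\nabla^\mu(dW)_{\mu i}
=\tau^{-2}\big[(\tau\del_\tau)^2+\Delta_H^\gamma\big]W_i .
\ee
On the product $\mathbb R\times\Sigma$ we have
$\Delta_H^\gamma=p^2+\Delta_H^\Sigma$, where $W_u$ is treated as a scalar on
$\Sigma$. A nonzero eigencomponent $w$ of $W_i$ thus obeys (\ref{master}) with
$\nu=2$, $a_0=2$ and $\beta=\lambda_H\geq0$.

\medskip\noindent
(iii) $W=0$. Then $H_{ij}=\tau^2P_{ij}$ is purely spatial and traceless. By
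(\ref{bg}), the mixing terms drop out of (\ref{psieq}) and of the $ij$
components of (\ref{Heq}). If some $\psi^I\neq0$, then $w=\tau\psi^I$ has
$\nu=2$, $a_0=3$ and $\beta=\lambda+3$. For the metric, with $D$ the connection
of $\gamma$, we use
\begin{align}
(\Box H)_{ij}&=\big[-(\tau\del_\tau+1)^2+3+D^2\big]P_{ij},\nonumber\\
R_{ikjl}&=\tau^2\big(R_{ikjl}(\gamma)+\gamma_{ij}\gamma_{kl}-\gamma_{il}\gamma_{kj}\big),
\qquad R_{ij}=R_{ij}(\gamma)+2\gamma_{ij}.
\end{align}
These give
\be
(\Delta_LH)_{ij}=\big[(\tau\del_\tau+1)^2+\Delta_L^\gamma+3\big]P_{ij},\qquad
\Delta_L^\gamma=p^2+\Delta_L^\Sigma .
\ee
A nonzero eigencomponent $w$ of $\tau P_{ij}$ therefore has $\nu=2$, $a_0=3$
and $\beta=\lambda_L+3$.

It remains to bound $\lambda_L$. Let $A,B$ be indices on $\Sigma$, and let $K$
be its curvature, equal to $-2$ or $0$. On $P_{uu}$, on $P_{uA}$ and on the
trace of $P_{AB}$, the operator $\Delta_L^\Sigma$ is a Hodge Laplacian and is
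nonnegative. On the traceless part of $P_{AB}$ it equals $-D^2+4K$. For
traceless symmetric tensors on a closed surface, integration by parts gives
\be
\int|DP|^2=2\int|{\rm div}\,P|^2-2K\int|P|^2 .
\ee
Hence $\lambda_L\geq2K\geq-4$.

\paragraph{The gauge field.}
Integrating from the boundary as before, we set $\delta\CA_Z=0$. The constraint
$(\nabla\cdot\delta\CA)'=0$ then gives $\nabla\cdot\delta\CA=0$. The remaining
Maxwell equations are $\delta\CA''-\delta\CA'/Z=\Delta_H\delta\CA$. So
$W=Z\,\delta\CA$ is divergence-free, is $O(Z^3)$, has degree $i\omega+1$, and
obeys $(\CD+3/Z^2)W=\Delta_HW$. Cases (i) and (ii) apply with $\nu=1$, and give
the last two rows of (\ref{table}). This completes the proof.

\paragraph{The diffusion mode.}
Let $Y$ be an eigenfunction on $\Sigma$ with eigenvalue $\lambda$, and put
$\Theta=\tau^{i\omega-2}e^{i\omega u}Y$. By (\ref{box}),
$\Box\Theta=-\tau^{-2}(\lambda-2i\omega)\Theta$, which vanishes at the frequency
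(\ref{diff}). Take
\be
H_{\mu\nu}=Z^4\,\nabla_\mu\nabla_\nu\Theta,\qquad
\psi^I=\tfrac12Z^4\,\del\Theta\cdot\del\phi^I .
\ee
The constraints (\ref{TT}) follow from $\Box\Theta=0$ and (\ref{bg}). The
coefficient of $Z^4$ is an infinitesimal diffeomorphism of $(\hat g,\phi^I)$, so
the right sides of (\ref{Heq}) and (\ref{psieq}) vanish. The left sides vanish
because $\CD Z^4=0$. The mode is smooth at $Z=\tau$ and has $n=0$. It is not
pure gauge in five dimensions, because it changes the boundary stress tensor:
$H_{uu}=\frac14(\lambda^2-2\lambda+8)Z^4\Theta\neq0$.

\end{document}
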